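\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\vec n}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}

\title{A Short Proof of the Optimal Korn Inequality\\ for Hyperbolic Shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract}\quad Yao proved that the best constant in Korn's first inequality has order $h^{-4/3}$ for a hyperbolic shell of thickness $h$ whose middle surface is a non-characteristic region. We give a short proof for the same regions, the same boundary conditions and the same $C^3$ regularity. The rigidity of the middle surface comes from the divergence theorem applied to one vector field. The passage to the shell comes from one explicit test function. We also recover the $L^2$ solvability of the linear strain equation.
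\end{quote}

\section{Introduction}

This paper gives new proofs of the four theorems of Yao \cite{Y}. They concern the linear strain equation on a surface of negative curvature and Korn's first inequality on the thin shell around it.

The strain equation enters shell theory through the density and matching properties of infinitesimal isometries \cite{LMP,Y17}. When the curvature is negative, it reduces to two transport equations along the asymptotic curves; see \cite{SP,Y}. In \cite{Y} these equations are solved in asymptotic charts on several kinds of plane regions. The local solutions are then pasted together and continued across the surface.

The Korn constant of a shell depends on the sign of the curvature. For shells with a global principal chart, its order is $h^{-3/2}$ in the parabolic case \cite{GH1,GH2}, and $h^{-4/3}$ and $h^{-1}$ in the hyperbolic and elliptic cases \cite{Ha1}. The chart is removed in \cite{Y,Y18}. All these papers rely on a Korn interpolation inequality. Its proofs in \cite{Ha2,Y18} use harmonic replacement, a Hardy-type inequality and weighted estimates for harmonic functions. Chen and Yao \cite{CY1,CY2} recently obtained a nonlinear $h^{-4/3}$ estimate by applying the rigidity theorem of \cite{FJM} on cells of size $h$. Their shells are fully clamped, lie over one asymptotic chart and carry a positive equilibrium stress.

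Our proof uses no special charts, pasting, harmonic functions or decomposition into cells. It rests on two observations. First, the connection conditions of \cite{Y} give a favourable sign to the jump of an energy flux (Lemma \ref{l2.1}), so the energy method applies to the whole surface at once. Second, a stretched copy of the normal displacement can take the place of its harmonic replacement (Lemma \ref{l5.1}). Beyond basic facts on Sobolev spaces and flows, we quote only the classical Korn inequality on a fixed plane domain.

Let $M\subset\R^3$ be a $C^3$ surface with unit normal $\n$, Levi-Civita connection $D$, second fundamental form $\Pi(X,Y)=\langle\nabla_X\n,Y\rangle$ and Gaussian curvature $\kappa$. Let $S\subset M$ be open and relatively compact, with $\kappa<0$ on $\overline S$. The shell is
\[
\Omega=\{\,x+z\n(x): x\in S,\ |z|<h/2\,\}.
\]
We write a displacement as $y=W+w\n$ with $W$ tangent to $M$. Its strain tensor on $S$ is
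\[
\Upsilon(y)=\sym DW+w\Pi .
\]

Following \cite{Y}, we call $S$ a {\it non-characteristic region} if it is the interior of $\alpha(R)$, where $\alpha=\alpha(t,s):R\to M$ is continuous and injective,
\begin{equation}\label{1.1}
\Pi(\alpha_t,\alpha_t)\ne0\quad\text{on }R,
\end{equation}
and one of the following holds.

\medskip
(I) $R=[0,a]\times[0,b]$, the map $\alpha$ is a $C^1$ immersion, and
\begin{equation}\label{1.2}
\Pi(\alpha_s,\alpha_s)\ne0,\qquad \Pi(\alpha_t,\alpha_s)=0\qquad\text{on the {\it sides} } t=0 \text{ and } t=a .
\end{equation}

(II) $R=(\R/a\mathbb Z)\times[0,b]$ and $\alpha$ is a $C^1$ immersion.

(III), (IV) As in (I), (II) respectively, except that $\alpha_t$ may jump along finitely many interior curves $\alpha(t_j,\cdot)$, which we call {\it seams}. On each closed strip cut out by the lines $t=t_j$, the map $\alpha$ is a $C^1$ immersion satisfying \eqref{1.1}. At each point of a seam, the vectors
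\[
\beta=\alpha_t(t_j-0,s),\qquad \gamma=\alpha_t(t_j+0,s),\qquad \zeta=\alpha_s(t_j,s)
\]
satisfy $\Pi(\zeta,\zeta)\neq0$ and one of the {\it connection conditions}
\begin{align*}
\text{(H1)}\quad&\Pi(\beta,\beta)\Pi(\gamma,\gamma)>0,&&\Pi(\beta,\gamma)\Pi(\gamma,\gamma)\ge0;\\
\text{(H2)}\quad&\Pi(\beta,\beta)\Pi(\gamma,\gamma)>0,&&\Pi(\beta,\gamma)\Pi(\gamma,\gamma)<0,&&\Pi(\zeta,\gamma)\Pi(\gamma,\gamma)>0;\\
\text{(H3)}\quad&\Pi(\beta,\beta)\Pi(\gamma,\gamma)<0,&&\Pi(\zeta,\zeta)\Pi(\gamma,\gamma)>0,&&\Pi(\zeta,\gamma)\Pi(\gamma,\gamma)\ge0;\\
\text{(H4)}\quad&\Pi(\beta,\beta)\Pi(\gamma,\gamma)<0,&&\Pi(\zeta,\zeta)\Pi(\gamma,\gamma)<0,&&\Pi(\zeta,\beta)\Pi(\zeta,\zeta)<0.
\end{align*}

In (II) and (IV), $\alpha$ may also collapse the circle $s=b$ to a point $p$ not attained elsewhere. In this {\it collapsed case} the conditions above are imposed for $s<b$, and $S$ is a disc containing $p$. In every case $\partial S$ consists of finitely many $C^1$ arcs without cusps, so $S$ is a Lipschitz domain.

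Next we describe the boundary data. For tangent vectors $X,Y$ put
\[
[X,Y]=\det(X,Y,\n),\qquad AX=\frac{(\nabla_X\n)\times\n}{\sqrt{-\kappa}} .
\]
On a side, let $\mu$ be the one of $\pm\alpha_t/|\alpha_t|$ that points out of $S$. The boundary operators of \cite{Y} are given by
\begin{equation}\label{1.3}
\T_i\alpha_s=\tfrac12\big(\alpha_s+(-1)^i\epsilon A\alpha_s\big),\qquad
\epsilon=\sign\big([\mu,\alpha_s]\,\Pi(\alpha_s,\alpha_s)\big),\qquad i=1,2.
\end{equation}
In cases (II) and (IV) set $\B W=W\circ\alpha(\cdot,0)$. In cases (I) and (III) set
\[
\B W=\Big(\langle W,\T_1\alpha_s\rangle\circ\alpha(0,\cdot),\ W\circ\alpha(\cdot,0),\ \langle W,\T_1\alpha_s\rangle\circ\alpha(a,\cdot)\Big).
\]

From now on $S$ is a non-characteristic region. The positive constants $c,C,h_0$ depend only on $M$ and $\alpha$. The theorems are numbered as in \cite{Y}.

\begin{thm}\label{t1.1}
Suppose that {\rm(H1)} holds along all seams, if there are any. For every symmetric tensor field $U\in L^2(S)$ and all boundary data $q\in L^2$, the problem
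\begin{equation}\label{1.4}
\Upsilon(y)=U,\qquad \B W=q
\end{equation}
has exactly one solution with $W\in L^2(S)$ and $w\in H^{-1}(S)$. It satisfies
\[
\|W\|_{L^2(S)}+\|w\|_{H^{-1}(S)}\le C\big(\|U\|_{L^2(S)}+\|q\|_{L^2}\big).
\]
\end{thm}

The boundary values in \eqref{1.4} are taken along asymptotic curves; see Section 3. The remaining theorems allow all four connection conditions.

\begin{thm}\label{t1.2}
For all $y=W+w\n\in H^1(S,\R^3)$,
\[
\|W\|_{L^2(S)}\le C\big(\|\Upsilon(y)\|_{L^2(S)}+\|\B W\|_{L^2}\big).
\]
\end{thm}

\begin{thm}\label{t1.3}
For all $y=W+w\n\in H^1(S,\R^3)$ with $\B W=0$ and $w|_{\partial S}=0$,
\[
\|w\|^2_{L^2(S)}\le C\|Dw\|_{L^2(S)}\|\Upsilon(y)\|_{L^2(S)} .
\]
\end{thm}

The main theorem is the following.

\begin{thm}\label{t1.4}
Let $0<h<h_0$. Suppose that $y=W+w\n\in H^1(\Omega,\R^3)$ satisfies $\B W(\cdot,z)=0$ and $w(\cdot,z)|_{\partial S}=0$ for almost every $z$. Then
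\begin{equation}\label{1.5}
\|\nabla y\|^2_{L^2(\Omega)}\le \frac{C}{h^{4/3}}\|\sym\nabla y\|^2_{L^2(\Omega)} .
\end{equation}
The exponent is optimal: for each such $h$ there is a nonzero $y\in H^1(\Omega,\R^3)$, vanishing near the lateral boundary, with $\|\nabla y\|^2_{L^2(\Omega)}\ge ch^{-4/3}\|\sym\nabla y\|^2_{L^2(\Omega)}$.
\end{thm}

The proof of Theorem \ref{t1.4} occupies Sections 2, 4 and 5. It does not use Theorem \ref{t1.1}.

\begin{rem}
Theorems \ref{t1.2} and \ref{t1.3} imply their counterparts in \cite{Y}, whose right-hand sides are larger. Theorem \ref{t1.1} also yields the infinitesimal isometry of \cite[Corollary 1.1]{Y}, but in $L^2\times H^{-1}$. We neither claim nor use the $H^1$ regularity stated in that corollary.
\end{rem}

\begin{rem}
Several ingredients are borrowed. Exponential weights belong to the energy method for symmetric hyperbolic systems \cite{Fr}. They were applied to the strain equation in a principal chart in \cite[Lemma 4.1]{Ha1} and in an asymptotic chart in \cite{CY2}. The deduction of Theorem \ref{t1.3} from Theorem \ref{t1.2} follows \cite{Y}, and the way the estimates are combined into \eqref{1.5} follows \cite{Ha1,Y,Y18}. The test function in Lemma \ref{l5.1} plays the role that $w$ minus its harmonic replacement plays in \cite{Y18}. It is in the spirit of Nitsche's scaled reflections \cite{Ni}. The example proving optimality is a version of the Tovstik--Smirnov Ansatz \cite{TS,Ha1} concentrated near one asymptotic curve. Such layers are well known in shell theory \cite{KSS}.
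\end{rem}

\section{A Transport System on $S$}

The operator $A$ has trace $0$ and determinant $-1$, so its eigenvalues are $\pm1$. Moreover,
\begin{equation}\label{2.1}
[AX,Y]=\Pi(X,Y)/\sqrt{-\kappa}.
\end{equation}
Hence the eigenspaces of $A$ are exactly the asymptotic directions, that is, the directions with $\Pi(X,X)=0$. They form two transversal $C^1$ line fields $L_1,L_2$ near $\overline S$.

In the rest of this section we leave aside the collapsed case. Regard $s$ as a continuous function on $\overline S$. It is $C^1$ on the image of each closed strip, and by \eqref{1.1} the line $\ker ds=\R\alpha_t$ is not asymptotic. We may therefore define
\[
X_i=\text{the unit vector in $L_i$ with } X_is>0,\qquad i=1,2 .
\]
On the image of each closed strip, $X_i$ is $C^1$ and $X_is\ge c$. Across a seam, $X_i$ either is continuous or reverses its direction.

Put $f_i=\langle W,X_i\rangle$. Then $f_1^2+f_2^2$ is comparable to $|W|^2$. Since $\Pi(X_i,X_i)=0$, we have away from the seams
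\begin{equation}\label{2.2}
X_if_i=\Upsilon(y)(X_i,X_i)+\langle W,D_{X_i}X_i\rangle,\qquad i=1,2 .
\end{equation}

\begin{lem}\label{l2.1}
{\rm(a)} Let $X_i^\pm$ be the limits of $X_i$ on a seam as $t\to t_j\pm0$, and let $\nu$ be the unit normal to the seam in $M$ that points towards $t>t_j$. Then
\[
\langle X_i^--X_i^+,\nu\rangle\ge0,\qquad i=1,2.
\]
Under {\rm(H1)} we have $X_i^-=X_i^+$.

{\rm(b)} On each side, one of $X_1,X_2$ points strictly into $S$ and the other strictly out of $S$. The vector $\T_1\alpha_s$ is a positive multiple of the first.
\end{lem}

\begin{proof}
(a) Use components in the basis $X_i^+/ds^+(X_i^+)$, $i=1,2$. Then
\[
ds^+(Y)=Y_1+Y_2,\qquad \Pi(Y,Z)=\omega(Y_1Z_2+Y_2Z_1),\quad\omega\ne0 .
\]
Thus $\zeta_1+\zeta_2=1$ and $\gamma_1+\gamma_2=0$. After exchanging the indices if necessary, $\gamma$ is a positive multiple of $(1,-1)$. Since $\langle\gamma,\nu\rangle>0$, the number $\langle Y,\nu\rangle$ has the sign of $Y_1\zeta_2-Y_2\zeta_1$.

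As $\alpha$ is injective, $\beta$ points to the same side of the seam as $\gamma$. So
\[
d:=\beta_1\zeta_2-\beta_2\zeta_1>0 .
\]
From $ds^-(\beta)=0$ and $ds^-(\zeta)=1$ we get $ds^-(Y)=(\beta_1Y_2-\beta_2Y_1)/d$. Hence $X_1$ reverses exactly when $\beta_2>0$, and $X_2$ reverses exactly when $\beta_1<0$. We must show that $\langle X_i^+,\nu\rangle\le0$ whenever $X_i$ reverses, that is,
\begin{equation}\label{2.3}
\beta_2>0\ \Rightarrow\ \zeta_2\le0,\qquad\qquad \beta_1<0\ \Rightarrow\ \zeta_1\ge0 .
\end{equation}
Now $\Pi(Y,Y)\Pi(\gamma,\gamma)$ has the sign of $-Y_1Y_2$, and $\Pi(Y,\gamma)\Pi(\gamma,\gamma)$ has the sign of $Y_1-Y_2$. The connection conditions therefore give the following.
\begin{itemize}
\item[(H1)] $\beta_1>0>\beta_2$. Neither field reverses.
\item[(H2)] $\beta_1<0<\beta_2$ and $\zeta_1>\zeta_2$. Then $\zeta_1>0$, and $d>0$ forces $\zeta_2<0$.
\item[(H3)] $\zeta_1\zeta_2<0$ and $\zeta_1\ge\zeta_2$. Then $\zeta_1>0>\zeta_2$.
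\item[(H4)] $\zeta_1,\zeta_2>0$, $\ \beta_1\beta_2>0$ and $\zeta_1\beta_2+\zeta_2\beta_1<0$. Then $\beta_2<0$.
\end{itemize}
In each case \eqref{2.3} holds.

(b) By \eqref{1.2} and \eqref{2.1}, $A\alpha_s$ is parallel to $\alpha_t$, and $[\epsilon A\alpha_s,\alpha_s]$ has the sign of $[\mu,\alpha_s]$. So $\epsilon A\alpha_s=\theta\mu$ with $\theta>0$, and
\[
\T_1\alpha_s=\tfrac12(\alpha_s-\theta\mu),\qquad \T_2\alpha_s=\tfrac12(\alpha_s+\theta\mu).
\]
The first vector points into $S$ and the second out of $S$. By \eqref{1.3} and $A^2=I$ both are eigenvectors of $A$, and $ds=1/2$ on both. Hence they are positive multiples of $X_1,X_2$ in some order.
\end{proof}

Both fields enter $S$ through $\{s=0\}$ and leave it through $\{s=b\}$. Let $\Gamma_i$ be the part of $\partial S$ through which $X_i$ enters. By Lemma \ref{l2.1}(b), prescribing $\B W$ is the same as prescribing $f_i$ on $\Gamma_i$ for $i=1,2$, and
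\begin{equation}\label{2.4}
\|f_1\|_{L^2(\Gamma_1)}+\|f_2\|_{L^2(\Gamma_2)}\le C\|\B W\|_{L^2}.
\end{equation}

\section{Solvability, Proof of Theorem \ref{t1.1}}

By Lemma \ref{l2.1}(a) the fields $X_i$ are now continuous, hence $C^1$, across the seams. They cross the seams transversally because $\Pi(\zeta,\zeta)\ne0$.

The collapsed case cannot occur here. Indeed, $X_1$ would be a continuous unit section of $L_1$ on a punctured disc about $p$, so it would extend over $p$. Then $s$ would increase strictly along the orbit leaving $p$, although $s$ is maximal at $p$.

\medskip
{\bf Step 1.} Since $\Pi(X_1,X_2)$ is $C^1$ and nowhere zero, the mixed component of $\Upsilon(y)=U$ only determines $w$:
\[
w=\frac{(U-\sym DW)(X_1,X_2)}{\Pi(X_1,X_2)},\qquad \|w\|_{H^{-1}}\le C(\|U\|_{L^2}+\|W\|_{L^2}).
\]
Write $D_{X_i}X_i=\sum_ja_{ij}X_j$, with bounded $a_{ij}$. Identity \eqref{2.2} extends to $W\in L^2$ by density. So the other two components of $\Upsilon(y)=U$ read
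\begin{equation}\label{3.1}
X_if_i=U(X_i,X_i)+a_{i1}f_1+a_{i2}f_2,\qquad i=1,2.
\end{equation}

{\bf Step 2.} Fix $i$. Since $X_is\ge c$, each orbit of $X_i$ in $S$ has length at most $b/c$. It starts on $\Gamma_i$, unless it is one of the finitely many orbits that start at a corner. So the starting point $\xi\in\Gamma_i$ and the time $\tau$ are $C^1$ coordinates on a subset of $S$ of full measure. If $\nu$ is the outer unit normal to $\partial S$, Liouville's formula gives the area element
\[
|\langle X_i,\nu\rangle(\xi)|\,\exp\Big(\int_0^\tau\dv X_i\,d\sigma\Big)\,d\xi\,d\tau ,
\]
which is comparable to $d\xi\,d\tau$.

In any flow box $X_i=\partial_\tau$. Hence, for $f,G\in L^2(S)$, the equation $X_if=G$ holds weakly if and only if $f$ is a primitive of $G$ along almost every orbit. This means
\[
f(\xi,\tau)=f^0(\xi)+(K_iG)(\xi,\tau),\qquad (K_iG)(\xi,\tau)=\int_0^\tau G(\xi,\sigma)\,d\sigma .
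\]
The function $f^0$ is the boundary value of $f$ on $\Gamma_i$. It is the usual trace when $f\in H^1(S)$. Problem \eqref{1.4} is thus equivalent to
\begin{equation}\label{3.2}
f_i=f_i^0+K_i\big(U(X_i,X_i)+a_{i1}f_1+a_{i2}f_2\big),\qquad i=1,2,
\end{equation}
where the $f_i^0$ are determined by $q$. By \eqref{2.4}, $\|f_i^0\|_{L^2(S)}\le C\|q\|_{L^2}$.

\medskip
{\bf Step 3.} For $\lambda>0$, the bound $X_is\ge c$ gives
\[
|e^{-\lambda s}K_iG|(\xi,\tau)\le\int_0^\tau e^{-c\lambda(\tau-\sigma)}\,|e^{-\lambda s}G|(\xi,\sigma)\,d\sigma .
\]
By Young's convolution inequality, $K_i$ has norm at most $C/\lambda$ with respect to $\|e^{-\lambda s}\cdot\|_{L^2(S)}$. For a large fixed $\lambda$, the right-hand side of \eqref{3.2} is therefore a contraction in $(f_1,f_2)$. This gives existence, uniqueness and the estimate. \qed

\section{Rigidity of the Middle Surface, Proofs of Theorems \ref{t1.2} and \ref{t1.3}}

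\begin{proof}[Proof of Theorem \ref{t1.2}]
Suppose first that we are not in the collapsed case. Consider the vector field
\[
J=e^{-\lambda s}\big(f_1^2X_1+f_2^2X_2\big),
\]
which is of class $W^{1,1}$ between the seams. By \eqref{2.2} and $X_is\ge c$,
\begin{equation}\label{4.1}
\dv J=e^{-\lambda s}\sum_{i}\Big[(\dv X_i-\lambda X_is)f_i^2+2f_i\,X_if_i\Big]
\le e^{-\lambda s}\big(|\Upsilon(y)|^2-|W|^2\big),
\end{equation}
once $\lambda$ is fixed large enough.

Cut $S$ along the seams and apply the divergence theorem. The function $f_i^2$ has the same trace on both banks of a seam. So each seam contributes
\[
\int e^{-\lambda s}\sum_if_i^2\,\langle X_i^--X_i^+,\nu\rangle ,
\]
which is nonnegative by Lemma \ref{l2.1}(a). The outward flux of $e^{-\lambda s}f_i^2X_i$ through $\partial S\setminus\Gamma_i$ is also nonnegative. Therefore
\[
\int_Se^{-\lambda s}|W|^2\le\int_Se^{-\lambda s}|\Upsilon(y)|^2+\sum_i\int_{\Gamma_i}f_i^2 ,
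\]
and the theorem follows from \eqref{2.4}.

In the collapsed case, this argument bounds $W$ on $\{s\le b'\}$ for each fixed $b'<b$. On a small closed disc about $p$, choose a $C^1$ function whose differential vanishes on neither $L_1$ nor $L_2$. Let $\eta$ be a cut-off function supported inside the disc and equal to $1$ near $p$. Integrate \eqref{4.1} over the disc, with the chosen function in place of $s$ and $\eta y$ in place of $y$. There are no boundary terms, and $\Upsilon(\eta y)=\eta\Upsilon(y)+\sym(W\otimes D\eta)$. Hence
\[
\|\eta W\|_{L^2(S)}\le C\big(\|\Upsilon(y)\|_{L^2(S)}+\|W\otimes D\eta\|_{L^2(S)}\big).
\]
Both $D\eta$ and $1-\eta$ are supported in some set $\{s\le b'\}$, where $W$ is already bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
Since $\Pi$ is $C^1$ and $w|_{\partial S}=0$,
\[
\int_Sw^2|\Pi|^2=\int_S\langle w\Pi,\Upsilon(y)-DW\rangle
=\int_S\langle w\Pi,\Upsilon(y)\rangle+\int_S\langle\dv(w\Pi),W\rangle .
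\]
We have $|\Pi|^2\ge-2\kappa\ge c$, so
\[
\|w\|^2_{L^2(S)}\le C\|w\|_{H^1(S)}\big(\|\Upsilon(y)\|_{L^2(S)}+\|W\|_{L^2(S)}\big).
\]
Now apply Poincar\'e's inequality to $w$ and Theorem \ref{t1.2} to $W$.
\end{proof}

\section{The Optimal Exponent, Proof of Theorem \ref{t1.4}}

Let $N=S\times(-h/2,h/2)$. In this section $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(N)$ for the product measure, while $D$, $\dv$ and $\Upsilon=\Upsilon(y)$ are taken at fixed $z$. For small $h$, the map $(x,z)\mapsto x+z\n(x)$ is a diffeomorphism of $N$ onto $\Omega$ with Jacobian $1+O(h)$. So we may work on $N$.

Let $F$ be the differential of $(x,z)\mapsto y(x+z\n(x))$, viewed as a linear map of $T_xM\oplus\R\n$. Extend $\nabla\n$ by zero on $\R\n$. The chain rule gives
\begin{equation}\label{5.1}
F=\nabla y\,(I+z\nabla\n)=\begin{pmatrix}DW+w\Pi&W_z\\ (Dw-\nabla_W\n)^T&w_z\end{pmatrix},
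\qquad |F-\nabla y|\le Ch|\nabla y| .
\end{equation}

The next lemma replaces the interpolation inequality.

\begin{lem}\label{l5.1}
Let $h\le1$ and $W,w\in H^1(N)$, with $w=0$ on $\partial S\times(-h/2,h/2)$. Put $\delta=\|Dw+W_z\|+\|\tr\Upsilon\|+\|w_z\|$. Then
\[
\|Dw\|^2\le C\Big(\frac{\|w\|\,\delta}{h}+\delta^2\Big).
\]
\end{lem}

\begin{proof}
Define $\tilde w=0$ for $|z|\le h/4$, and
\[
\tilde w(x,z)=\Big(\frac{4|z|}h-1\Big)\,w\Big(x,\,2z\mp\frac h2\Big)\qquad\text{for }\ \frac h4<\pm z<\frac h2 .
\]
Then $\tilde w\in H^1(N)$ has the same trace on $\partial N$ as $w$, so $v=w-\tilde w\in H^1_0(N)$. The substitution $z\mapsto2z\mp h/2$ maps the two outer quarters of the interval onto its two halves, with slope $2$. Hence
\begin{equation}\label{5.2}
\|\tilde w\|\le\frac{\|w\|}{\sqrt2},\qquad \|D\tilde w\|\le\frac{\|Dw\|}{\sqrt2},\qquad
\|\tilde w_z\|\le\sqrt2\,\|w_z\|+\frac{2\sqrt2}h\|w\| .
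\end{equation}

We have $(Dv,W_z)=(v_z,\dv W)$. Indeed, for $v\in C_c^2(N)$ both sides equal $-(Dv_z,W)$, and the general case follows by density. Also $\dv W=\tr\Upsilon-w\tr\Pi$, and $\tr\Pi$ does not depend on $z$. One more integration by parts in $z$ gives
\[
(Dv,Dw)=(Dv,Dw+W_z)-(v_z,\tr\Upsilon)-(v\tr\Pi,w_z).
\]
By \eqref{5.2}, the left-hand side is at least $(1-2^{-1/2})\|Dw\|^2$, and the right-hand side is at most $C\delta\,(\|Dw\|+\delta+\|w\|/h)$. Absorbing the term $C\delta\|Dw\|$ proves the lemma.
\end{proof}

We also need the classical second Korn inequality (see \cite{Ni}): if $G\subset\R^2$ is a bounded Lipschitz domain, then
\[
\|\nabla u\|_{L^2(G)}\le C_G\big(\|\sym\nabla u\|_{L^2(G)}+\|u\|_{L^2(G)}\big)\qquad\text{for all }u\in H^1(G,\R^2).
\]
In a chart, the covariant components of $DW$ differ from $\partial_jW_i$ by $O(|W|)$. Covering $S$ by finitely many Lipschitz subdomains that lie in charts, we obtain
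\begin{equation}\label{5.3}
\|DW\|_{L^2(S)}\le C\big(\|\sym DW\|_{L^2(S)}+\|W\|_{L^2(S)}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1.4}]
{\bf Step 1. The inequality.} Put $E=\|\sym F\|$. By \eqref{5.1},
\[
\|\Upsilon\|+\|w_z\|+\|Dw+W_z-\nabla_W\n\|\le CE .
\]
Apply Theorems \ref{t1.2} and \ref{t1.3} for almost every $z$ and integrate in $z$. This gives
\[
\|W\|\le CE,\qquad \|w\|^2\le CE\|Dw\| .
\]
In particular $\delta\le CE$. By Lemma \ref{l5.1} and Young's inequality with exponents $4$ and $4/3$,
\[
\|Dw\|^2\le C\big(h^{-1}E^{3/2}\|Dw\|^{1/2}+E^2\big)\le\tfrac12\|Dw\|^2+Ch^{-4/3}E^2 .
\]
So $\|Dw\|\le Ch^{-2/3}E$, and the same bound follows for $\|w\|$ and $\|W_z\|$. It also holds for $\|DW\|$, by \eqref{5.3} and $\sym DW=\Upsilon-w\Pi$. Thus $\|F\|\le Ch^{-2/3}E$. For small $h$, \eqref{5.1} turns this into
\[
\|\nabla y\|\le Ch^{-2/3}\|\sym\nabla y\|+Ch^{1/3}\|\nabla y\| .
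\]
The last term is absorbed when $h<h_0$, which proves \eqref{1.5}.

\medskip
{\bf Step 2. Optimality.} An asymptotic curve is an orbit of a $C^1$ vector field, so it is of class $C^2$. Hence there is a $C^2$ chart $(x_1,x_2)$ in $S$, whose range contains a square $[-r,r]^2$, in which the curve $x_2=0$ is asymptotic. The components $\Pi_{ij}$ are $C^1$, and $\Pi_{11}(x_1,0)=0$. So the $C^1$ vector field $V=2\Pi_{12}Dx_1+\Pi_{22}Dx_2$ satisfies
\begin{equation}\label{5.4}
\Pi-\sym(V\otimes Dx_2)=\Pi_{11}\,Dx_1\otimes Dx_1=O(|x_2|).
\end{equation}
Fix a nonzero $\psi\in C_c^\infty((-r,r)^2)$, put $\ell=h^{1/3}$, and define
\[
u=\ell^2\psi(x_1,x_2/\ell),\qquad w=\partial_2u,\qquad W=-uV-zDw .
\]
Extended by zero, $y=W+w\n$ is $C^1$ and vanishes near the lateral boundary. Its support lies in $\{|x_2|\le r\ell\}$ and has volume $O(h\ell)$. We have
\[
|u|+|\partial_1u|\le C\ell^2,\qquad |w|\le C\ell,\qquad |Dw|\le C,\qquad |zD^2w|\le Ch/\ell=C\ell^2 .
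\]
Since $Du=\partial_1u\,Dx_1+w\,Dx_2$, these bounds and \eqref{5.4} give
\[
\Upsilon=w\big(\Pi-\sym(V\otimes Dx_2)\big)+O(\ell^2)=O(\ell^2).
\]
Moreover $w_z=0$, $Dw+W_z=0$, $W=O(\ell^2)$ and $F=O(1)$. By \eqref{5.1}, $|\sym\nabla y|\le C\ell^2$, and so
\[
\|\sym\nabla y\|^2\le Ch\ell^5 .
\]
On the other hand $\partial_2w=(\partial_2^2\psi)(x_1,x_2/\ell)$ and $\partial_2^2\psi\not\equiv0$, so
\[
\|\nabla y\|^2\ge\|W_z\|^2=\|Dw\|^2\ge ch\ell .
\]
As $\ell^{-4}=h^{-4/3}$, the proof is complete.
\end{proof}

\end{document}
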